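\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\Fg}{\textup{\textbf{(Fg)}}}
\newcommand{\e}[1]{#1^{\operatorname{e}}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Dsg}{\mathsf{D}_\mathsf{sg}}
\newcommand{\Db}{\mathsf{D}^\mathsf{b}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\defterm}[1]{\textit{#1}}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
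\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Arbitrary singular equivalences and the (Fg) condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the \Fg~condition is preserved by all singular
equivalences between finite-dimensional Gorenstein algebras over a
field~$k$ if and only if $k$ is perfect of positive characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Unless we say otherwise, all algebras are finite-dimensional over a
field~$k$.

The support varieties of Snashall and Solberg~\cite{ss} are built from
the action of the Hochschild cohomology ring $\HH^*(\Lambda)$ of an
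algebra~$\Lambda$ on extension groups.  Erdmann, Holloway, Snashall,
Solberg and Taillefer~\cite{ehsst} identified the finiteness
assumptions under which these varieties behave like those of a finite
group.  The assumptions are now known as the \Fg~condition: the ring
$\HH^*(\Lambda)$ should be Noetherian, and the Yoneda algebra of
$\Lambda/\rad\Lambda$ should be a finitely generated module over it.

Perfect complexes have trivial varieties.  One may therefore hope, as
suggested in the introduction of~\cite{kps}, that the theory depends
only on Buchweitz's \defterm{singularity category}~\cite{buchweitz}
\[
\Dsg(\Lambda) = \Db(\fmod\Lambda)/\perf(\Lambda).
\]
A triangle equivalence $\Dsg(\Lambda) \to \Dsg(\Sigma)$ is called a
\defterm{singular equivalence}.  An algebra satisfying \Fg\ is
Gorenstein~\cite{ehsst}, but it can be singularly equivalent to an
algebra which is not \cite[Example~5.5]{pss}.  The natural question is
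thus the following: Does every singular equivalence between Gorenstein
algebras preserve the \Fg~condition?

Skarts\ae{}terhagen \cite[Theorem~7.4]{ska} proved that the answer is
yes for singular equivalences of Morita type with level in the sense
of Wang~\cite{wang}.  Such an equivalence is given by a pair of
bimodules, projective on each side, whose tensor products are syzygies
of the two algebras.  The \Fg~condition is also preserved by derived
equivalences~\cite{kps}.  For algebras which are separable modulo
their radicals, Bergh~\cite{bergh}, extending work of
Linckelmann~\cite{linckelmann}, showed that it is preserved by
separable equivalences, and Han, Qin and Wang \cite[Theorem~10]{hqw}
recently deduced from~\cite{ska} that it is preserved by singular
equivalences of $3$-adjoint type.  All these results use bimodules to
carry Hochschild cohomology from one algebra to the other.  An
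arbitrary singular equivalence does not come with any bimodule.

Our main result, Theorem~\ref{thm:main}, settles the question over
every field: \emph{All singular equivalences between Gorenstein
$k$-algebras preserve the \Fg~condition if and only if $k$ is perfect
of positive characteristic.}

Both directions hold in a stronger form.  Over any field of positive
characteristic, \Fg\ passes from a Gorenstein algebra~$\Sigma$ to a
Gorenstein algebra~$\Lambda$ as soon as $\Lambda/\rad\Lambda$ is
separable and there is a fully faithful triangle functor
$\Dsg(\Lambda) \to \Dsg(\Sigma)$, linear or not
(Theorem~\ref{thm:embedding}).  This covers all algebras given by
quivers with admissible relations.  In the other direction, over each
field of characteristic zero and each imperfect field, we construct a
$k$-linear singular equivalence between Gorenstein algebras of which
exactly one satisfies~\Fg.  Over these fields, the Morita type
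hypothesis in~\cite{ska} cannot be dropped.

We now describe the steps of the proof and the earlier ideas on which
they rest.

Section~\ref{sec:centre} recalls the \Fg~condition and the action of
Hochschild cohomology on singularity categories.

Section~\ref{sec:powers} concerns algebras in characteristic $p>0$
which are separable modulo the radical.  We show that every central
element of even degree in the Yoneda algebra has a power which comes
from Hochschild cohomology.  Hence \Fg\ is a property of the Yoneda
algebra as a graded ring.  This was known, in any characteristic, for
Koszul algebras by work of Erdmann and Solberg~\cite{es}; see
\cite{hs} for a version for higher Koszul algebras.  In general,
Briggs and G\'elinas~\cite{bg} describe the image of Hochschild
cohomology in terms of the $A_\infty$-structure.  We avoid that
structure by using that derivations vanish on $p$-th powers, a device
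familiar from Quillen's work on group cohomology~\cite{quillen}.

Section~\ref{sec:triangular} turns to triangular matrix algebras.  We
relate \Fg\ for such an algebra to the left and right actions of
Hochschild cohomology on the bimodule in its corner.

Section~\ref{sec:ghosts} shows that this bimodule can be perturbed by
a composite of four ghost maps without changing the singularity
category.  The principle behind this, that a triangulated category
only depends on a truncation of its enhancement, is used by Rizzardo
and Van den Bergh~\cite{rvdb}, Patchkoria and
Pstr\k{a}gowski~\cite{pp}, and Rizzardo, Symons and Van den
Bergh~\cite{rsvdb}.  The idea of perturbing by Hochschild classes of a
field extension also comes from \cite{rvdb,rsvdb}, and the gluing of
two copies of a field in~\cite{rsvdb} is the construction closest to
ours.

Section~\ref{sec:examples} contains the counterexamples.  To obtain
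finite-dimensional algebras in characteristic zero, we let a
transcendental field extension enter only through a factorization of a
map between finite-dimensional bimodules.

Section~\ref{sec:fg} proves the main result.  It also shows that, in
positive characteristic, singular equivalences preserve the support
varieties themselves up to homeomorphism.

\section{Central actions on singularity categories}
\label{sec:centre}

This section fixes notation and collects some standard facts.  Modules
are finitely generated left modules, except when we work in the
category $\Mod$ of all modules.  Unadorned tensor products are
over~$k$, and a $\Lambda$-bimodule is a module over $\e\Lambda =
\Lambda \otimes \Lambda^{\op}$.  We write
\[
\bar\Lambda = \Lambda/\rad\Lambda, \qquad
E(\Lambda) = \Ext^*_\Lambda(\bar\Lambda,\bar\Lambda), \qquad
\HH^*(\Lambda,X) = \Ext^*_{\e\Lambda}(\Lambda,X).
\]
The algebra $\bar\Lambda$ is separable if $k$ is perfect, and also if
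$\Lambda$ is given by a quiver with admissible relations.  Every
object of $\Dsg(\Lambda)$ is isomorphic to a shift of a module.

An algebra is \defterm{Gorenstein} if it has finite injective
dimension over itself on both sides.  Tensor products of Gorenstein
algebras, and in particular their enveloping algebras, are Gorenstein
\cite[Lemma~2.1]{bj}.

\begin{thm}[{\cite[Theorem~4.4.1 and Corollary~6.3.4]{buchweitz}}]
\label{thm:buchweitz}
Let $\Lambda$ be a Gorenstein algebra of injective dimension~$d$.
\begin{enumerate}
\item There is a $k$-linear triangle equivalence between
$\Dsg(\Lambda)$ and the homotopy category of acyclic complexes of
finitely generated projective $\Lambda$-modules.
\item For modules $X$ and~$Y$, the map $\Ext^n_\Lambda(X,Y) \to
\Hom_{\Dsg(\Lambda)}(X,Y[n])$ is bijective when $n>d$.
\end{enumerate}
\end{thm}

It follows that for bounded complexes $X$ and~$Y$, the map in~(2) is
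bijective for all large~$n$.

\begin{defn}
The \defterm{even centre} $Z(\mathcal T)$ of an essentially small
triangulated category $\mathcal T$ is the commutative graded ring
whose elements of degree~$n$, for even $n \ge 0$, are the natural
transformations $\zeta\colon \mathrm{id} \to [n]$ commuting with the
shift.  We say that $\zeta$ \defterm{vanishes on} an object~$X$ if
$\zeta_X = 0$, and that $\zeta = \omega$ \defterm{on}~$X$ if $\zeta_X
= \omega_X$.
\end{defn}

\begin{lem}
\label{lem:vanishing}
Let $\zeta$ and~$\omega$ be homogeneous elements of $Z(\mathcal T)$.
\begin{enumerate}
\item If $X \to Y \to W \to X[1]$ is a triangle, $\zeta$ vanishes
on~$X$ and $\omega$ vanishes on~$W$, then $\zeta\omega$ vanishes
on~$Y$.
\item For every object~$X$, the element $\zeta^2$ vanishes on the cone
of~$\zeta_X$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a triangle $X \xrightarrow{f} Y \xrightarrow{g} W \to X[1]$
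in which $\zeta$ annihilates~$f$ and $\omega$ annihilates~$g$.  Then
$\omega_Y$ factors through a shift of~$f$, so $(\zeta\omega)_Y = 0$.
This proves~(1).  It also proves~(2), since $\zeta$ annihilates the
two maps to and from the cone of~$\zeta_X$.
\end{proof}

Let $\HH^{\ev}(\Lambda)$ be the even part of $\HH^*(\Lambda) =
\HH^*(\Lambda,\Lambda)$.  A homogeneous element $\eta$ of this ring is
a morphism $\Lambda \to \Lambda[n]$ in $\Db(\fmod\e\Lambda)$, and
$\eta \lten_\Lambda -$ is an element of the even centres of
$\Db(\fmod\Lambda)$ and $\Dsg(\Lambda)$.  Its value at a module~$X$ is
denoted by $\varphi_X(\eta) \in \Ext^n_\Lambda(X,X)$.  On
$\Db(\fmod\e\Lambda)$ and $\Dsg(\e\Lambda)$ there are two actions.  We
denote the \defterm{left action} $\eta \lten_\Lambda -$ simply
by~$\eta$, and the \defterm{right action} $- \lten_\Lambda \eta$
by~$\eta'$.  On the bimodule~$\Lambda$ we have $\eta = \eta'$.

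\begin{defn}
An algebra $\Lambda$ satisfies \Fg\ if $\HH^*(\Lambda)$ is Noetherian
and $E(\Lambda)$ is a finitely generated $\HH^*(\Lambda)$-module.
\end{defn}

If \Fg\ holds, then $\HH^*(\Lambda)$ is a finitely generated
graded-commutative algebra.  By induction on length, there are then
homogeneous elements $\eta_1,\dots,\eta_r$ of positive even degree
such that $\Ext^*_\Lambda(X,Y)$ is finitely generated over
$k[\eta_1,\dots,\eta_r]$ for all modules $X$ and~$Y$.  This remains
true if the $\eta_i$ are replaced by powers.

We use the standard identification
\begin{equation}
\label{eq:yoneda}
E(\Lambda) = \HH^*(\Lambda, \End_k(\bar\Lambda)),
\end{equation}
under which the Yoneda product is the cup product and
$\varphi_{\bar\Lambda}$ is induced by the structure map $\Lambda \to
\End_k(\bar\Lambda)$.  It gives the following well-known way of
verifying~\Fg; compare~\cite{ehsst}.

\begin{lem}
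\label{lem:fg-test}
Let $H$ be a finitely generated graded subalgebra of
$\HH^{\ev}(\Lambda)$.  If $\HH^*(\Lambda,X)$ is finitely generated
over~$H$ for every simple bimodule~$X$, then the same holds for every
bimodule~$X$, and $\Lambda$ satisfies \Fg.
\end{lem}
\begin{proof}
Since $H$ is Noetherian, the first claim follows by induction on the
length of~$X$.  For the second, take $X = \Lambda$ and $X =
\End_k(\bar\Lambda)$.
\end{proof}

\section{Powers of central extensions}
\label{sec:powers}

In this section, $k$ has characteristic $p>0$, and $\Lambda$ is an
algebra for which $S = \bar\Lambda$ is separable.  We write $\fr =
\rad\Lambda$ and choose $\ell \ge 1$ with $\fr^\ell = 0$.  Our aim is
to recover Hochschild cohomology, up to taking powers, from data which
involve only one-sided modules.

The algebra $\e{S}$ is semisimple, and $\End_k(S) \cong S \otimes
\Hom_k(S,k)$ is a faithful module over it.  Hence every
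$\Lambda$-bimodule annihilated by~$\fr$ on both sides is a direct
summand of a sum of copies of $\End_k(S)$.  This applies in particular
to the simple bimodules.

\begin{prop}
\label{prop:lift}
Let $z$ be a homogeneous central element of even degree in
$E(\Lambda)$.  Then $z^{p^{\ell-1}}$ lies in the image of
$\varphi_S\colon \HH^{\ev}(\Lambda) \to E(\Lambda)$.
\end{prop}
\begin{proof}
We first lift $z$ to $\HH^*(\Lambda,S)$.  The algebra $R =
\End_\Lambda(S) \cong S^{\op}$ is separable, so there are elements
$u_j, v_j \in R$ with $\sum u_jv_j = 1$ and $\sum ru_j \otimes v_j =
\sum u_j \otimes v_jr$ for all $r \in R$.  The map $f \mapsto \sum
u_jfv_j$ is a $\Lambda$-bimodule endomorphism of $\End_k(S)$.  Its
image lies in the centralizer of~$R$, which is the subalgebra $S$ of
left multiplications.  By~\eqref{eq:yoneda}, it induces an
endomorphism of $E(\Lambda)$, and this sends $z$ to $\sum u_jzv_j =
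z$.  Thus $z$ is the image of an element $y_1$ under the ring
homomorphism $\HH^*(\Lambda,S) \to E(\Lambda)$.

For an $S$-bimodule~$X$, the cup product makes $\HH^*(\Lambda,X)$ a
bimodule over $\HH^*(\Lambda,S)$, naturally in~$X$.  Left and right
multiplication by~$y_1$ agree when $X = \End_k(S)$, because $z$ is
central.  They therefore agree for every $S$-bimodule~$X$.

We now construct elements $y_i \in \HH^*(\Lambda,\Lambda/\fr^i)$ whose
image in $\HH^*(\Lambda,S)$ is $\bar y_i = y_1^{p^{i-1}}$.  Suppose
that $y_i$ is given, and let
\[
\partial\colon \HH^n(\Lambda,\Lambda/\fr^i) \to
\HH^{n+1}(\Lambda,\fr^i/\fr^{i+1})
\]
be the connecting map.  Lift a Hochschild cocycle representing $y_i$
to a cochain $c$ with values in $\Lambda/\fr^{i+1}$.  Since $c$ has
even degree, $d(c^p) = \sum_{j=0}^{p-1} c^j (dc) c^{p-1-j}$.  The
cochain $dc$ takes values in $\fr^i/\fr^{i+1}$, which is an
$S$-bimodule.  Hence
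\[
\partial(y_i^p)
= \sum_{j=0}^{p-1} \bar y_i^{\,j}\, \partial(y_i)\, \bar y_i^{\,p-1-j}
= p\, \bar y_i^{\,p-1}\, \partial(y_i) = 0.
\]
So $y_i^p$ lifts to an element $y_{i+1}$.  The element $y_\ell$ lies
in $\HH^{\ev}(\Lambda)$ and satisfies $\varphi_S(y_\ell) =
z^{p^{\ell-1}}$.
\end{proof}

We can now express \Fg\ without reference to Hochschild cohomology.

\begin{thm}
\label{thm:criterion}
Let $k$ have characteristic $p>0$, and let $\Lambda$ be an algebra
with $\bar\Lambda$ separable.  Then $\Lambda$ satisfies \Fg\ if and
only if $E(\Lambda)$ is a finitely generated module over
$k[z_1,\dots,z_r]$ for some homogeneous central elements
$z_1,\dots,z_r$ of even degree.
\end{thm}
\begin{proof}
If \Fg\ holds, take $z_i = \varphi_S(\eta_i)$, with $\eta_i$ as in
Section~\ref{sec:centre}.  Conversely, given the~$z_i$,
Proposition~\ref{prop:lift} provides elements $\eta_i \in
\HH^{\ev}(\Lambda)$ such that $\varphi_S(\eta_i)$ is a power of~$z_i$.
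Then $E(\Lambda)$ is finitely generated over $H =
k[\eta_1,\dots,\eta_r]$.  For a simple bimodule~$X$, the $H$-module
$\HH^*(\Lambda,X)$ is a direct summand of $E(\Lambda)$
by~\eqref{eq:yoneda}.  Now apply Lemma~\ref{lem:fg-test}.
\end{proof}

The condition in the theorem says precisely that the graded centre of
$E(\Lambda)$ is Noetherian and that $E(\Lambda)$ is a finitely
generated module over it.

For Gorenstein algebras, the lifting result can be stated in terms of
the singularity category.  No finite generation is needed here.

\begin{thm}
\label{thm:isogeny}
Let $k$ have characteristic $p>0$, and let $\Lambda$ be a Gorenstein
algebra with $\bar\Lambda$ separable.  Consider the ring homomorphism
\[
\kappa\colon \HH^{\ev}(\Lambda) \to Z(\Dsg(\Lambda)).
\]
Every homogeneous element of positive degree in the kernel of~$\kappa$
is nilpotent.  For every homogeneous element $\zeta$ of positive
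degree in $Z(\Dsg(\Lambda))$, some power $\zeta^{p^m}$ lies in the
image of~$\kappa$.
\end{thm}
\begin{proof}
Let $\eta$ have positive degree and satisfy $\kappa(\eta) = 0$.  By
Theorem~\ref{thm:buchweitz}~(2), we have $\varphi_S(\eta^n) = 0$ for
large~$n$.  Then $\eta^n$ annihilates $\HH^*(\Lambda,X)$ for every
simple bimodule~$X$.  By induction on length, some power of~$\eta$
annihilates $\HH^*(\Lambda)$, so $\eta$ is nilpotent.

For the second statement, we may replace $\zeta$ by a power
$\zeta^{p^m}$ whose degree exceeds the injective dimension
of~$\Lambda$.  Then $\zeta_S$ is the image of a unique element $z \in
E(\Lambda)$.  The commutator of $z$ with any homogeneous element maps
to zero in $\Dsg(\Lambda)$, and is therefore zero by
Theorem~\ref{thm:buchweitz}~(2).  By Proposition~\ref{prop:lift},
there are a power $q$ of~$p$ and an element $\eta$ such that $\omega =
\zeta^q - \kappa(\eta)$ vanishes on~$S$.
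Lemma~\ref{lem:vanishing}~(1), applied to the radical filtration,
shows that $\omega^\ell$ vanishes on every module.  Thus $\omega^\ell
= 0$.  If $p^j \ge \ell$, then $\zeta^{qp^j} = \kappa(\eta^{p^j})$.
\end{proof}

\section{Triangular matrix algebras}
\label{sec:triangular}

We return to an arbitrary field~$k$ and introduce the algebras from
which our counterexamples are taken.  Throughout this section and the
next, $A$ is a Gorenstein algebra.

\begin{defn}
A complex $F \in \Db(\fmod\e{A})$ is \defterm{biperfect} if it is
perfect as a complex of left $A$-modules and as a complex of right
$A$-modules.  Let $P$ be a projective resolution of such a complex
over~$\e{A}$, and let $\Omega^mF$ be the cokernel of $P^{-m-1} \to
P^{-m}$.  For all large~$m$, the bimodule $\Omega^mF$ is projective on
each side and isomorphic to $F[-m]$ in $\Dsg(\e{A})$.  We then call it
a \defterm{high syzygy} of~$F$.
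\end{defn}

For a bimodule $M$ which is projective on each side, we put
\[
T(M) = \begin{pmatrix} A & M \\ 0 & A \end{pmatrix}.
\]
A triangular matrix algebra with Gorenstein diagonal entries is
Gorenstein when its corner has finite projective dimension on each
side \cite[Theorem~3.3]{chen}.  So $T(M)$ is Gorenstein.  We denote
the two diagonal idempotents by $e_1$ and~$e_2$, so that $e_1T(M)e_2 =
M$.

\begin{lem}
\label{lem:corners}
Let $\Lambda = T(M)$, let $\eta \in \HH^n(\Lambda)$ with $n$ even, and
put $a_i = e_i\eta e_i \in \HH^n(A)$.  Then
\[
e_i(\eta \lten_\Lambda X) = a_i \lten_A e_iX
\]
for every $\Lambda$-module or $\Lambda$-bimodule~$X$.  Moreover, $a_1
= a_2'$ on~$M$.
\end{lem}
\begin{proof}
The functor $- \lten_A e_i\Lambda$ from complexes of $A$-bimodules to
complexes of $A$--$\Lambda$ bimodules is left adjoint to $Y \mapsto
Ye_i$, and it sends $A$ to $e_i\Lambda$.  A morphism $e_i\Lambda \to
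e_i\Lambda[n]$ in the derived category is therefore determined by its
image under $Y \mapsto Ye_i$.  It follows that $e_i\eta = a_i \lten_A
e_i\Lambda$, which gives the first claim.  Symmetrically, $\eta e_i =
\Lambda e_i \lten_A a_i$.  Hence $a_1 \lten_A M = e_1\eta e_2 = M
\lten_A a_2$.
\end{proof}

The next result gives one necessary and one sufficient condition for
$T(M)$ to satisfy~\Fg.  The long exact sequence in its proof is well
known; see~\cite{gs}.

\begin{prop}
\label{prop:triangular}
Let $M$ be a high syzygy of a biperfect complex~$F$, and let $\Lambda
= T(M)$.
\begin{enumerate}
\item Suppose that $\Lambda$ satisfies \Fg\ and that $A$ has infinite
global dimension.  Then there are $a, b \in \HH^n(A)$, for some even
$n>0$, such that $\varphi_{\bar A}(a)$ is not nilpotent and $a = b'$
on~$F$ in $\Dsg(\e{A})$.
\item Let $h_1,\dots,h_r \in \HH^{\ev}(A)$ be homogeneous of positive
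degree.  Suppose that $\HH^*(A,Y)$ is finitely generated over
$k[h_1,\dots,h_r]$ for every simple bimodule~$Y$, and that $h_j =
h_j'$ on~$F$ in $\Dsg(\e{A})$ for every~$j$.  Then $\Lambda$
satisfies~\Fg.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $X = \Lambda e_1 \otimes_A \bar A$.  Since $\Lambda e_1 = A$,
multiplication by~$e_1$ induces an isomorphism $\Ext^*_\Lambda(X,X)
\cong E(A)$.  This algebra is infinite-dimensional, and by \Fg\ it is
a finitely generated module over an algebra generated by finitely many
Hochschild classes of positive even degree.  For one of these classes,
say~$\eta$, the element $\varphi_X(\eta)$ is not nilpotent.  By
Lemma~\ref{lem:corners}, the elements $a = e_1\eta e_1$ and $b =
e_2\eta e_2$ have the required properties.

(2) There is an exact sequence of $\Lambda$-bimodules
\[
0 \to \Lambda e_1 \otimes_A M \otimes_A e_2\Lambda
  \to \bigoplus_{i=1}^2 \Lambda e_i \otimes_A e_i\Lambda
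  \to \Lambda \to 0.
\]
Indeed, the two middle summands are the first row and the second
column of~$\Lambda$, and the left term is their intersection~$M$.  The
modules $\Lambda e_i$ and $e_i\Lambda$ are projective over~$A$.  By
adjunction, each $\Lambda$-bimodule $X$ thus gives a long exact
sequence
\begin{multline}
\label{eq:les}
\cdots \to \Ext^{n-1}_{\e{A}}(M,e_1Xe_2) \to \HH^n(\Lambda,X) \\
\to \bigoplus_{i=1}^2 \HH^n(A,e_iXe_i)
\to \Ext^n_{\e{A}}(M,e_1Xe_2) \to \cdots,
\end{multline}
which is natural for morphisms in the derived category.  For $X =
\Lambda$, the last two maps shown are $\eta \mapsto (e_1\eta e_1,
e_2\eta e_2)$ and, up to sign, $(a,b) \mapsto (a-b')_M$.

We have $h_j = h_j'$ on~$M$ in $\Dsg(\e{A})$.  Since $\e{A}$ is
Gorenstein, we may replace the $h_j$ by powers and assume that these
equalities hold in $\Ext^*_{\e{A}}(M,M)$.  By~\eqref{eq:les}, there
are then classes $\eta_j \in \HH^{\ev}(\Lambda)$ with $e_1\eta_je_1 =
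e_2\eta_je_2 = h_j$.

Now let $X$ be any $\Lambda$-bimodule.  The left action of $\eta_j$
on~$X$ induces an endomorphism of~\eqref{eq:les}.  By
Lemma~\ref{lem:corners}, it is the left action of~$h_j$ on the terms
formed over~$A$.  These terms are finitely generated over
$k[h_1,\dots,h_r]$, by Lemma~\ref{lem:fg-test} and the adjunction
isomorphism
\[
\Ext^*_{\e{A}}(M,Y) \cong
\HH^*\bigl(A,\, Y \otimes_A \Hom_{A^{\op}}(M,A)\bigr),
\]
which respects the left action on~$Y$.  Hence $\HH^*(\Lambda,X)$ is
finitely generated over $k[\eta_1,\dots,\eta_r]$, and
Lemma~\ref{lem:fg-test} shows that $\Lambda$ satisfies~\Fg.
\end{proof}

\section{Singular equivalences from ghost maps}
\label{sec:ghosts}

Here we find conditions on two bimodules $M_0$ and~$M_1$ under which
$T(M_0)$ and $T(M_1)$ are singularly equivalent.  We begin by making
precise how much of a dg category is needed to recover its
triangulated homotopy category.  Results of this kind appear in
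\cite{pp,rsvdb}; we prove the version that we need.  All dg categories
and dg functors are $k$-linear.

\begin{defn}
A dg functor $\Phi$ is a \defterm{$1$-equivalence} if it induces
bijections on $H^0$ and $H^{-1}$ of all Hom complexes and $H^0(\Phi)$
is essentially surjective.
\end{defn}

\begin{lem}
\label{lem:truncation}
Let $\cC_0$ and~$\cC_1$ be full dg categories of complexes of modules,
closed under shifts and cones.  If there are a dg category $\cD$ and
$1$-equivalences $\Phi_i\colon \cD \to \cC_i$ for $i = 0,1$, then
there is a $k$-linear triangle equivalence $H^0(\cC_0) \simeq
H^0(\cC_1)$.
\end{lem}
\begin{proof}
For a closed morphism $f\colon X \to Y$ of degree zero in~$\cD$, put
\[
K_f(W) = \cone\bigl(f^*\colon \cD(Y,W) \to \cD(X,W)\bigr)[-1].
\]
This gives an exact sequence of functors on $H^0(\cD)$,
\begin{equation}
\label{eq:five}
H^{-1}\cD(Y,-) \to H^{-1}\cD(X,-) \to H^0K_f
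\to H^0\cD(Y,-) \to H^0\cD(X,-).
\end{equation}
By the five lemma, $\Phi_i$ identifies it with the corresponding
sequence for the morphism $\Phi_if$ in~$\cC_i$.  The three middle
terms of the latter sequence, with the maps between them, are
represented by the part
\[
\Phi_iY \to \cone(\Phi_if) \to (\Phi_iX)[1]
\]
of the standard triangle on~$\Phi_if$.

Transport the triangulated structure of $H^0(\cC_i)$ to $H^0(\cD)$
along the equivalence $H^0(\Phi_i)$.  By Yoneda's lemma, the result
has the following description.  The shift functor is determined by an
isomorphism $H^0\cD(X[1],W) \cong H^{-1}\cD(X,W)$, natural in $X$
and~$W$.  The distinguished triangles are those isomorphic to a
triangle $X \xrightarrow{f} Y \to C \to X[1]$ in which $C$ represents
$H^0K_f$ and the last two maps induce the two middle maps
of~\eqref{eq:five}.  This description does not involve~$i$, so the
identity functor of $H^0(\cD)$ is a triangle equivalence between the
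two structures.
\end{proof}

To apply the lemma, we describe $\Dsg(T(M))$ by means of the gluing
construction of Kuznetsov and Lunts \cite[Section~4]{kl}.

\begin{defn}
Let $\cB$ be a dg category and $N$ a dg $\cB$-bimodule, with $N(P,Q)$
contravariant in~$P$ and covariant in~$Q$.  The objects of the dg
category $\cG(\cB,N)$ are the triples $(P,Q,f)$, where $f$ is a
cocycle of degree zero in $N(P,Q)$.  The morphisms of degree~$i$ from
$(P_1,Q_1,f_1)$ to $(P_2,Q_2,f_2)$ are the triples
\[
(u,v,m) \in \cB(P_1,P_2)^i \oplus \cB(Q_1,Q_2)^i \oplus N(P_1,Q_2)^{i-1}.
\]
The differential and composition are
\begin{align*}
d(u,v,m) &= (du,\; dv,\; f_2u - vf_1 - dm), \\
(u_2,v_2,m_2)(u_1,v_1,m_1)
&= \bigl(u_2u_1,\; v_2v_1,\; m_2u_1 + (-1)^{|v_2|}v_2m_1\bigr).
\end{align*}
\end{defn}

Let $\cA$ be the dg category of acyclic complexes of finitely
generated projective $A$-modules.  A bounded complex $X$ of arbitrary,
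possibly infinite-dimensional, $A$-bimodules gives a dg $\cA$-bimodule
\[
\widetilde X(P,Q) = \Hom_A(P, X \otimes_A Q).
\]
Since $P$ and~$Q$ have projective terms, this construction is exact
in~$X$.  It therefore defines a triangle functor from
$\Db(\Mod\e{A})$ to the derived category of dg $\cA$-bimodules.  The
functor sends $\e{A}$ to zero, because $A \otimes Q$ is contractible.
So its restriction to $\Db(\fmod\e{A})$ factors through $\Dsg(\e{A})$.

\begin{lem}
\label{lem:gluing}
Let $M$ be a bimodule which is projective on each side.  Then
$\cG(\cA,\widetilde M)$ is equivalent to the dg category of acyclic
complexes of finitely generated projective $T(M)$-modules.
\end{lem}
\begin{proof}
Put $\Lambda = T(M)$.  Every projective $\Lambda$-module has the form
$(\Lambda e_1 \otimes_A P) \oplus (\Lambda e_2 \otimes_A Q)$ with $P$
and~$Q$ projective over~$A$.  The maps from the first summand to the
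second form the space $\Hom_A(P, M \otimes_A Q)$, and there are no
nonzero maps in the opposite direction.  A complex $C$ of projective
$\Lambda$-modules is therefore the cone of a map determined by two
complexes $P$ and~$Q$ of projective $A$-modules and a chain map
$f\colon P \to M \otimes_A Q$.  As $e_2C = Q$ and $e_1C = \cone(f)$,
the complex $C$ is acyclic if and only if $P$ and~$Q$ are.  The
equivalence sends $(P,Q,f)$ to~$C$, and a morphism $(u,v,m)$ of
degree~$i$ to the map of cones with matrix
$\left(\begin{smallmatrix} (-1)^iu & 0 \\ (-1)^{i+1}m & v
\end{smallmatrix}\right)$.
\end{proof}

\begin{defn}
A morphism $X \to Y$ in $\Db(\Mod\e{A})$ is a \defterm{ghost} if the
induced map $H^*\widetilde X(P,Q) \to H^*\widetilde Y(P,Q)$ is zero
for all $P$ and~$Q$ in~$\cA$.
\end{defn}

The ghosts form an ideal which is closed under shifts.  All the ghosts
we use come from the following lemma.

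\begin{lem}
\label{lem:field}
Let $K$ be a field extension of~$k$, not necessarily finite, let
$\Gamma$ be a full matrix algebra over~$K$, and let $A \to \Gamma$ be
a $k$-algebra homomorphism.  For $n>0$, every element of
$\Ext^n_{\Gamma \otimes \Gamma^{\op}}(\Gamma,\Gamma)$ restricts to a
ghost $\Gamma \to \Gamma[n]$ in $\Db(\Mod\e{A})$.
\end{lem}
\begin{proof}
For a bounded complex $X$ of $\Gamma$-bimodules, we have
\[
\widetilde X(P,Q) \cong
\Hom_\Gamma\bigl(\Gamma \otimes_A P,\;
X \otimes_\Gamma (\Gamma \otimes_A Q)\bigr).
\]
The ring $\Gamma$ is semisimple.  So the cohomology of this complex is
isomorphic, naturally in~$X$, to the graded Hom space
\[
\Hom_\Gamma\bigl(H^*(\Gamma \otimes_A P),\;
H^*(X) \otimes_\Gamma H^*(\Gamma \otimes_A Q)\bigr).
\]
A morphism $\Gamma \to \Gamma[n]$ with $n>0$ is zero on cohomology,
and the claim follows.
\end{proof}

We now combine these observations.  The first step of the proof is a
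form of the classical ghost lemma.

\begin{thm}
\label{thm:ghost}
Let $\theta_0, \theta_1\colon U \to V$ be morphisms in
$\Db(\fmod\e{A})$ with biperfect cones $F_0$ and~$F_1$.  Assume that
$\theta_1 - \theta_0$ is a composite of four ghosts in
$\Db(\Mod\e{A})$.  Let $M_0 = \Omega^mF_0$ and $M_1 = \Omega^mF_1$ be
high syzygies.  Then there is a $k$-linear triangle equivalence
\[
\Dsg(T(M_0)) \simeq \Dsg(T(M_1)).
\]
\end{thm}
\begin{proof}
After shifting $\theta_0$ and~$\theta_1$ by $1-m$, we have triangles
\[
\widetilde M_i \to \widetilde U \xrightarrow{\tilde\theta_i}
\widetilde V \to \widetilde M_i[1].
\]
Let $\cB \subseteq \cA$ be the dg subcategory with the same objects
and with Hom complexes $\tau_{\le 0}\cA(P,Q)$.  We restrict all
bimodules to~$\cB$ and work in the derived category of dg
$\cB$-bimodules.  As $\cB$ is concentrated in nonpositive degrees, the
usual truncations $\tau_{\le j}$ and $\tau_{\ge j}$ define a
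$t$-structure on this category.

If a morphism $g\colon X \to Y$ is zero on cohomology, then the
composite $\tau_{\le j}X \to \tau_{\le j}Y \to H^j(Y)[-j]$ is zero,
since it is determined by $H^j(g)$.  Hence $\tau_{\le j}g$ factors
through $\tau_{\le j-1}Y$.  Applying this four times, we see that the
restriction of $\tilde\theta_1 - \tilde\theta_0$ to $\tau_{\le
0}\widetilde U$ factors through $\tau_{\le -4}\widetilde V$.  Complete
the resulting map to a triangle
\[
W_0 \to \tau_{\le 0}\widetilde U \to \tau_{\le -4}\widetilde V \to W_0[1],
\]
and let $w\colon W_0 \to \widetilde U$ be the induced map.  Then
$\tilde\theta_0w = \tilde\theta_1w$.  The cone of~$w$ is an extension
of $\tau_{\ge 1}\widetilde U$ by $\tau_{\le -4}\widetilde V$, so
\[
H^j(\cone w) = 0 \qquad \text{for } -3 \le j \le 0.
\]

Let $W = \cone(\tilde\theta_0w)[-1] = \cone(\tilde\theta_1w)[-1]$.
For $i = 0,1$, the octahedral axiom gives a triangle
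\[
W \xrightarrow{\psi_i} \widetilde M_i \to \cone w \to W[1].
\]
Thus $H^j(\psi_i)$ is bijective for $-2 \le j \le 0$.  Replacing $W$
by a semifree resolution, we may assume that $\psi_0$ and~$\psi_1$ are
actual morphisms of dg $\cB$-bimodules.  They induce dg functors
\[
\cG(\cA,\widetilde M_0) \xleftarrow{\Phi_0} \cG(\cB,W)
\xrightarrow{\Phi_1} \cG(\cA,\widetilde M_1).
\]

We check that these are $1$-equivalences.  A Hom complex of
$\cG(\cB,W)$ is an extension of $\cB(P_1,P_2) \oplus \cB(Q_1,Q_2)$ by
$W(P_1,Q_2)[-1]$, and likewise for $\cG(\cA,\widetilde M_i)$.  Both
$\psi_i$ and the inclusion $\cB \to \cA$ are bijective on cohomology
in degrees $-2$, $-1$ and~$0$.  By the five lemma, $\Phi_i$ is
bijective on $H^{-1}$ and~$H^0$.  If $f$ and~$g$ are cohomologous
cocycles, then $(P,Q,f)$ and $(P,Q,g)$ are isomorphic by a morphism
whose first two components are identities.  Since $H^0(\psi_i)$ is
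surjective, $H^0(\Phi_i)$ is essentially surjective.

The theorem now follows from Lemmas~\ref{lem:truncation}
and~\ref{lem:gluing} and Theorem~\ref{thm:buchweitz}~(1).
\end{proof}

\section{Characteristic zero and imperfect fields}
\label{sec:examples}

We now use Theorem~\ref{thm:ghost} to construct singular equivalences
which do not preserve~\Fg.  Both constructions involve the algebra $D
= k[\varepsilon]/(\varepsilon^2)$.  Write $\e{D} = k[x,y]/(x^2,y^2)$,
where $x$ and~$y$ act as $\varepsilon$ on the left and on the right.
Let $t \in \HH^2(D)$ be the class of the exact sequence
\begin{equation}
\label{eq:t}
0 \to D \xrightarrow{x+y} \e{D} \xrightarrow{x-y} \e{D} \to D \to 0.
\end{equation}
The cone of~$t$ is a perfect complex of bimodules.  Splicing copies
of~\eqref{eq:t} gives a projective resolution of~$D$.  It shows that
$\HH^{\ev}(D) = D[t]/(2\varepsilon t)$, and that $\HH^*(D,k) =
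\Ext^*_D(k,k)$ is free of rank two over~$k[t]$.  For any algebra~$B$,
we also write $t$ for the class $1 \otimes t$ in $\HH^*(B \otimes D)
\cong \HH^*(B) \otimes \HH^*(D)$.

For characteristic zero we need two ingredients.  The first is a
bimodule on which no power of~$t$ acts in the same way from the two
sides.

\begin{lem}
\label{lem:twist}
Let $k$ have characteristic zero.  There is a class $\delta \in
\HH^1(D)$ with the following properties.
\begin{enumerate}
\item The morphism $\delta\colon D \to D[1]$ factors through $k[1]$.
\item If $\alpha t^j = \beta t'^j$ on the cone of~$\delta$ in
$\Dsg(\e{D})$, where $j \ge 1$ and $\alpha,\beta \in k$, then $\alpha
= \beta = 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R = \e{D}[s]/(s^2)$ and $q = 1+s$, and consider the $D$-bimodule
$N = R/(y-qx)$, with basis $1, s, x, sx$.  Both $sN$ and $N/sN$ are
isomorphic to~$D$.  Let $\delta$ be the class of the extension $0 \to
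sN \to N \to N/sN \to 0$, so that its cone is $N[1]$.  Up to sign,
$\delta$ is given by the derivation $\varepsilon \mapsto \varepsilon$.
This takes values in the subbimodule $k\varepsilon \cong k$, which
proves~(1).

Applying $- \otimes_D N$ and $N \otimes_D -$ to~\eqref{eq:t}, we find
that $t_N$ and $t'_N$ are represented by the sequences
\begin{gather*}
0 \to N \xrightarrow{x+q^{-1}y} R \xrightarrow{x-q^{-1}y} R \to N \to 0, \\
0 \to N \xrightarrow{\;qx+y\;} R \xrightarrow{\;qx-y\;} R \to N \to 0,
\end{gather*}
respectively.  Multiplication by $q^2$, $q$, $1$ and~$1$ on the four
terms maps the second sequence to the first.  Hence $t_N = q^2t'_N$.
Since $R$ is projective over~$\e{D}$, the map $t'_N$ is invertible in
$\Dsg(\e{D})$, which is the stable module category of~$\e{D}$.  The
assumption in~(2) thus implies that the endomorphism
\[
\alpha q^{2j} - \beta = (\alpha-\beta) + 2j\alpha s
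\]
of~$N$ factors through a projective bimodule.  As $xyN = 0$, the
module $N$ has no nonzero projective summand, so every map from $N$ to
a projective bimodule lands in the radical.  Our endomorphism
therefore has image in $\rad N = kx + ksx$.  This forces $\alpha =
\beta$ and $2j\alpha = 0$.
\end{proof}

The second ingredient is a nonzero map between finite-dimensional
bimodules which passes through four Hochschild classes of a function
field.

\begin{lem}
\label{lem:generic}
Let $B_0$ be the path algebra of the quiver with vertices $0,\dots,4$
and one arrow $j \to 0$ for each $j = 1,\dots,4$.  Put $B =
B_0^{\otimes 4}$ and $K = k(x_1,\dots,x_4)$.  There are a full matrix
algebra $\Gamma$ over~$K$, a homomorphism $\rho\colon B \to \Gamma$,
and a finite-dimensional $B$-bimodule~$L$, together with a nonzero
composite
\[
\gamma\colon B \xrightarrow{\rho} \Gamma \to \Gamma[1] \to \Gamma[2]
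\to \Gamma[3] \to \Gamma[4] \to L[4]
\]
in $\Db(\Mod\e{B})$ whose four middle maps are restrictions of
elements of $\Ext^1_{\Gamma \otimes \Gamma^{\op}}(\Gamma,\Gamma)$.
\end{lem}
\begin{proof}
For $i = 1,\dots,4$, let $\rho_i\colon B_0 \to \Gamma_i = M_6(K)$ be
the representation with $K^2$ at vertex~$0$ and $K$ at the other
vertices, in which the four arrows send $1$ to
\[
v_1 = (1,0), \quad v_2 = (0,1), \quad v_3 = (1,1), \quad v_4 = (1,x_i).
\]
Let $\partial_i$ denote entrywise differentiation of matrices with
respect to~$x_i$.  The derivation $\partial_i\rho_i\colon B_0 \to
\Gamma_i$ vanishes on the vertices and the first three arrows, and
sends the fourth arrow to $(0,1)$.  Suppose that it equals
$[w,\rho_i(-)]$ for some $w \in \Gamma_i$.  Then $w$ is block
diagonal, with blocks $w_0 \in M_2(K)$ and $w_1,\dots,w_4 \in K$.  The
vectors $v_1$, $v_2$ and~$v_3$ are eigenvectors of~$w_0$, so $w_0$ is
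a scalar.  But then $(0,1) = (w_0-w_4)v_4$, which is impossible.
Hence the class of $\partial_i\rho_i$ in $\HH^1(B_0,\Gamma_i)$ is
nonzero.

Let $\Gamma = \Gamma_1 \otimes_K \dots \otimes_K \Gamma_4$, and let
$\rho$ be the tensor product of the~$\rho_i$.  The derivations
$\partial_i$ of~$\Gamma$ define classes in $\Ext^1_{\Gamma \otimes
\Gamma^{\op}}(\Gamma,\Gamma)$.  Let $\gamma_0 \in \HH^4(B,\Gamma)$ be
the composite of~$\rho$ with these four classes, that is, up to sign,
the cup product of the derivations $\partial_i\rho$.  We have
$\partial_i\rho_j = 0$ for $i \ne j$.  So under the K\"unneth
isomorphism
\[
\HH^*(B,\Gamma) \cong
\HH^*(B_0,\Gamma_1) \otimes_K \dots \otimes_K \HH^*(B_0,\Gamma_4),
\]
the class $\gamma_0$ corresponds, up to sign, to the tensor product of
the classes of the $\partial_i\rho_i$.  Thus $\gamma_0 \ne 0$.

It remains to find~$L$.  Let $P$ be a resolution of~$B$ by finitely
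generated projective bimodules, and let $C$ be the cokernel of
$\Hom_{\e{B}}(P_3,\e{B}) \to \Hom_{\e{B}}(P_4,\e{B})$.  For every $X
\in \Mod\e{B}$, the space $\HH^4(B,X)$ is naturally a subspace of $C
\otimes_{\e{B}} X$.  Choose a $k$-linear form on $C \otimes_{\e{B}}
\Gamma$ which is nonzero on~$\gamma_0$.  By adjunction, it corresponds
to a bimodule map $\lambda$ from $\Gamma$ to the finite-dimensional
bimodule $L = \Hom_k(C,k)$, and it factors through $C \otimes_{\e{B}}
\lambda$.  Therefore $\gamma = \lambda_*(\gamma_0)$ is nonzero.
\end{proof}

\begin{prop}
\label{prop:char-zero}
Let $k$ have characteristic zero.  There are Gorenstein $k$-algebras
$\Lambda_0$ and~$\Lambda_1$ and a $k$-linear singular equivalence
between them, such that $\Lambda_0$ satisfies \Fg\ and $\Lambda_1$
does not.
\end{prop}
\begin{proof}
Take $\delta$, $B$, $L$ and~$\gamma$ from the two lemmas.  Since $B_0$
is the path algebra of a tree, it has projective dimension one as a
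bimodule, and $\HH^*(B_0) = k$ \cite[Section~1.6]{happel}.  So $B$ has
a finite resolution $P$ by finitely generated projective bimodules,
and $\HH^*(B) = k$.  The algebra $A = B \otimes D$ is Gorenstein of
infinite global dimension.  Consider the morphisms
\[
\theta_0 = 0, \quad \theta_1 = \gamma \otimes \delta \quad
\colon\quad B \otimes D \to (L \otimes D)[5].
\]
Their cones $F_0$ and~$F_1$ are biperfect, because $B$ has finite
global dimension.  Put $\Lambda_i = T(\Omega^mF_i)$ for a large
integer~$m$.

By Lemma~\ref{lem:twist}~(1) and Lemma~\ref{lem:generic}, the morphism
$\theta_1$ factors as
\[
B \otimes D \to (\Gamma \otimes k)[1] \to \dots \to
(\Gamma \otimes k)[5] \to (L \otimes D)[5].
\]
The four middle maps are ghosts by Lemma~\ref{lem:field}, applied to
the homomorphism $A \to B \to \Gamma$.  Theorem~\ref{thm:ghost} gives
a $k$-linear singular equivalence between $\Lambda_0$ and~$\Lambda_1$.

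Every simple $A$-bimodule has the form $X \otimes k$ for a
$B$-bimodule~$X$, and $\HH^*(A, X \otimes k) = \HH^*(B,X) \otimes
\HH^*(D,k)$ is finitely generated over~$k[t]$.  We have $t = t'$ on
every bimodule of the form $X \otimes D$, and hence on $F_0 = (B
\otimes D)[1] \oplus (L \otimes D)[5]$.  By
Proposition~\ref{prop:triangular}~(2), the algebra $\Lambda_0$
satisfies~\Fg.

Suppose that $\Lambda_1$ satisfies~\Fg.  We have $\HH^{2j}(A) = kt^j$
for $j \ge 1$.  So Proposition~\ref{prop:triangular}~(1) gives an
equality $\alpha t^j = \beta t'^j$ on~$F_1$ in $\Dsg(\e{A})$, with $j
\ge 1$ and $\alpha \ne 0$.  Consider the functor
\[
\Psi = \Hom_{\e{B}}(P,-)\colon \Db(\fmod\e{A}) \to \Db(\fmod\e{D}).
\]
It commutes with tensoring over~$D$ on either side, and hence with $t$
and~$t'$.  It also preserves perfect complexes.  Thus $\alpha t^j =
\beta t'^j$ on $\Psi(F_1)$ in $\Dsg(\e{D})$.  Now $\Psi(\theta_1) =
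\gamma_* \otimes \delta$, where
\[
\gamma_*\colon k \cong \Hom_{\e{B}}(P,B) \to \Hom_{\e{B}}(P,L)[4]
\]
sends $1$ to the nonzero class~$\gamma$.  This is a split monomorphism
in $\Db(\fmod k)$, so the cone of~$\delta$ is a direct summand of
$\Psi(F_1)$.  This contradicts Lemma~\ref{lem:twist}~(2).
\end{proof}

Over an imperfect field, a finite extension already has Hochschild
cohomology in all degrees, and the example can be made with two simple
modules.

\begin{prop}
\label{prop:imperfect}
Let $k$ be imperfect.  There are Gorenstein $k$-algebras $\Lambda_0$
and~$\Lambda_1$ and a $k$-linear singular equivalence between them,
such that $\Lambda_0$ satisfies \Fg\ and $\Lambda_1$ does not.
\end{prop}
\begin{proof}
Let $p$ be the characteristic of~$k$, and choose $c \in k$ which is
not a $p$-th power.  Then $c$ is not a root of unity, since finite
fields are perfect.  Let $K = k(c^{1/p})$, so that $\e{K} \cong
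K[u]/(u^p)$.  The bimodule $K$ has a projective resolution of period
two, with maps $u$ and~$u^{p-1}$.  If $\chi \in \HH^2(K)$ is the
periodicity class, then $\HH^{\ev}(K) = K[\chi]$, and $\HH^*(K)$ is
free of finite rank over~$k[\chi]$.

Let $A = K \otimes D$.  This algebra is selfinjective of infinite
global dimension, and its only simple bimodule is $U = K \otimes k$.
We regard $\chi$ as an element of $\HH^2(A)$.  Then $\chi = \chi'$
on~$U$.  By the K\"unneth formula,
\[
\HH^*(A,U) \cong \HH^*(K) \otimes \HH^*(D,k)
\]
is finitely generated over $k[\chi,t]$, and
\[
\Ext^*_{\e{A}}(U,U) \cong
\HH^*(K) \otimes \Ext^*_D(k,k) \otimes \Ext^*_{D^{\op}}(k,k)
\]
is a nonzero free module over the polynomial ring $k[\chi,t,t']$.

Consider the two elements
\[
\zeta_0 = t^6 - t'^6
\qquad\text{and}\qquad
\zeta_1 = t^6 - t'^6 + \chi^4(t-t')(t'-ct)
\]
of the even centre of $\Db(\fmod\e{A})$.  Let $\theta_i\colon U \to
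U[12]$ be the value of $\zeta_i$ at~$U$, and let $F_i$ be its cone.
On restriction to left modules, $\chi_U$ and $t'_U$ become zero, so
$\theta_i$ becomes $t^6$, whose cone is perfect.  On restriction to
right modules, $\theta_i$ similarly becomes $-t'^6$.  Thus $F_0$
and~$F_1$ are biperfect.  Put $\Lambda_i = T(\Omega^mF_i)$ for a large
integer~$m$.  By Lemma~\ref{lem:field}, applied to $A \to K$, the map
$\chi_U$ is a ghost.  So $\theta_1 - \theta_0$ is a composite of four
ghosts, and Theorem~\ref{thm:ghost} gives a $k$-linear singular
equivalence between $\Lambda_0$ and~$\Lambda_1$.

By Lemma~\ref{lem:vanishing}, both $(\chi-\chi')^2$ and $\zeta_0^2$
vanish on~$F_0$.  Hence so do
\[
(\chi-\chi')^p = \chi^p - \chi'^p
\qquad\text{and}\qquad
\zeta_0^p = t^{6p} - t'^{6p}.
\]
Proposition~\ref{prop:triangular}~(2), with $h_1 = \chi^p$ and $h_2 =
t^{6p}$, shows that $\Lambda_0$ satisfies~\Fg.

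Suppose that $\Lambda_1$ satisfies~\Fg, and take $a$ and~$b$ as in
Proposition~\ref{prop:triangular}~(1).  The $p$-th power of any
element of $\HH^{\ev}(A)$ lies in $\HH^{\ev}(K) \otimes \HH^{\ev}(D)$.
Indeed, the square of a tensor product of two odd classes lies in this
subring, and it is zero if $p$ is odd.  The subring is generated by
$A$, $\chi$ and~$t$, and $p$-th powers of elements of~$A$ lie in~$k$.
After raising $a$ and~$b$ to the power~$p^2$, we may therefore assume
that
\[
a = f(t,\chi) \qquad\text{and}\qquad b = g(t,\chi)
\]
for homogeneous polynomials $f$ and~$g$ over~$k$ of the same positive
degree.  Since $\varphi_{\bar A}(\chi) = 0$ and $\varphi_{\bar A}(a)
\ne 0$, we have $f(t,0) \ne 0$.  In particular, $f(t,1)$ is not
constant.

The element $a - b'$ vanishes on~$F_1$ in $\Dsg(\e{A})$, so it
annihilates $\Ext^n_{\e{A}}(F_1,U)$ for all large~$n$.  As $\zeta_1$
acts injectively on $\Ext^*_{\e{A}}(U,U)$, the module
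$\Ext^*_{\e{A}}(F_1,U)$ is a shift of the quotient of
$\Ext^*_{\e{A}}(U,U)$ by~$\zeta_1$.  It follows that $\zeta_1$ divides
$\chi^n(f(t,\chi) - g(t',\chi))$ in $k[\chi,t,t']$ for large~$n$.
Setting $\chi = 1$, we find that
\[
t^6 - t'^6 + (t-t')(t'-ct)
\]
divides the nonzero polynomial $f(t,1) - g(t',1)$.  The lowest nonzero
homogeneous component of the latter is therefore divisible by
$(t-t')(t'-ct)$.  This component has the form $\alpha t^j - \beta
t'^j$, with $j \ge 2$ and $(\alpha,\beta) \ne (0,0)$.  Substituting
$t' = t$ and $t' = ct$ gives $\alpha = \beta = \beta c^j$.  Thus $c^j
= 1$, a contradiction.
\end{proof}

\section{Finite generation}
\label{sec:fg}

We can now determine when singular equivalences preserve~\Fg.  We
first prove the positive half in a stronger form.  The functor in the
statement is not assumed to be $k$-linear.

\begin{thm}
\label{thm:embedding}
Let $k$ have positive characteristic, and let $\Lambda$ and~$\Sigma$
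be finite-dimensional Gorenstein $k$-algebras with
$\Lambda/\rad\Lambda$ separable.  Assume that there is a fully
faithful triangle functor $\Dsg(\Lambda) \to \Dsg(\Sigma)$.  If
$\Sigma$ satisfies \Fg, then so does~$\Lambda$.
\end{thm}
\begin{proof}
The functor sends $\bar\Lambda$ to an object isomorphic to a shift of
some $\Sigma$-module~$Y$.  We therefore have homomorphisms of graded
rings
\[
E(\Lambda) \to
\bigoplus_{n \in \mathbb Z} \Hom_{\Dsg(\Sigma)}(Y,Y[n])
\leftarrow \Ext^*_\Sigma(Y,Y).
\]
By Theorem~\ref{thm:buchweitz}~(2), there is an integer~$d \ge 0$ such
that both are bijective in degrees above~$d$.

Since $\Sigma$ satisfies \Fg, there are homogeneous elements
$\eta_1,\dots,\eta_r$ of $\HH^{\ev}(\Sigma)$, of degrees $n_i > d$,
such that $\Ext^*_\Sigma(Y,Y)$ is finitely generated over
$k[\eta_1,\dots,\eta_r]$.  The image of $\varphi_Y(\eta_i)$ in the
middle ring is central, as it comes from $Z(\Dsg(\Sigma))$.  Let $z_i
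\in E(\Lambda)$ be the element with the same image.  The commutator of
$z_i$ with a homogeneous element of $E(\Lambda)$ has degree above~$d$
and maps to zero.  So $z_i$ is central.

For all large~$n$ we have $\Ext^n_\Sigma(Y,Y) = \sum_i
\varphi_Y(\eta_i) \Ext^{n-n_i}_\Sigma(Y,Y)$, and consequently
\[
E(\Lambda)^n = \sum_{i=1}^r z_i\, E(\Lambda)^{n-n_i}.
\]
Each homogeneous component of $E(\Lambda)$ is finite-dimensional, so
$E(\Lambda)$ is finitely generated over $k[z_1,\dots,z_r]$.  By
Theorem~\ref{thm:criterion}, the algebra $\Lambda$ satisfies~\Fg.
\end{proof}

Together with the examples of Section~\ref{sec:examples}, this yields
our main result.

\begin{thm}
\label{thm:main}
The following are equivalent for a field~$k$.
\begin{enumerate}
\item The field $k$ is perfect of positive characteristic.
\item Whenever $\Lambda$ and~$\Sigma$ are singularly equivalent
finite-dimensional Gorenstein $k$-algebras, either both satisfy \Fg\
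or neither does.
\item The conclusion of~\textup{(2)} holds whenever the singular
equivalence is $k$-linear.
\end{enumerate}
\end{thm}
\begin{proof}
Semisimple algebras over a perfect field are separable.  So (1)
implies~(2) by Theorem~\ref{thm:embedding}, applied to the equivalence
and to a quasi-inverse.  Clearly (2) implies~(3).  If (1) fails, then
$k$ has characteristic zero or is imperfect, and (3) fails by
Proposition~\ref{prop:char-zero} or Proposition~\ref{prop:imperfect}.
\end{proof}

\begin{rem}
Let $\Lambda_0$ and~$\Lambda_1$ be one of the pairs constructed in
Section~\ref{sec:examples}.  By \cite[Theorem~7.4]{ska}, there is no
singular equivalence of Morita type with level between them.
Moreover, the proof of Theorem~\ref{thm:embedding} shows that
$E(\Lambda_1)$ is finitely generated over a finitely generated central
subalgebra.  So neither the assumption on the characteristic nor
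separability can be removed from Theorem~\ref{thm:criterion}.
\end{rem}

In positive characteristic we can also compare the varieties.  For a
Gorenstein algebra $\Lambda$ and an object $X$ of $\Dsg(\Lambda)$, let
$V_\Lambda(X)$ be the closed subset of $\Proj\HH^{\ev}(\Lambda)$
defined by the homogeneous elements of positive degree which act
nilpotently on~$X$.  If $X$ is a module, then by
Theorem~\ref{thm:buchweitz}~(2) this is the projective version of the
support variety of~\cite{ss}.  Invariance of support varieties is
known for derived equivalences~\cite{kps} and, by work of Y.~Chen, for
singular equivalences of Morita type with level (see the introduction
of~\cite{hqw}).

\begin{cor}
\label{cor:varieties}
Let $k$ have positive characteristic, and let $f\colon \Dsg(\Lambda)
\to \Dsg(\Sigma)$ be a singular equivalence between Gorenstein
$k$-algebras with $\bar\Lambda$ and $\bar\Sigma$ separable.  Then
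there is a homeomorphism
\[
\Proj\HH^{\ev}(\Lambda) \cong \Proj\HH^{\ev}(\Sigma)
\]
which maps $V_\Lambda(X)$ onto $V_\Sigma(fX)$ for every object~$X$.
\end{cor}
\begin{proof}
Let $\kappa$ be the map in Theorem~\ref{thm:isogeny}, and let $h \in
\HH^{\ev}(\Lambda)$ be homogeneous of positive degree.  Consider the
map induced by~$\kappa$ between the degree zero parts of the
localizations at $h$ and at $\kappa(h)$.  By that theorem, its kernel
consists of nilpotent elements, and every element of its target has a
$p^m$-th power in the image, for some~$m$.  Such a map induces a
homeomorphism of prime spectra.  The open sets given by the elements
$\kappa(h)$ cover $\Proj Z(\Dsg(\Lambda))$, so we obtain a
homeomorphism
\[
\Proj Z(\Dsg(\Lambda)) \to \Proj\HH^{\ev}(\Lambda).
\]
Under it, $V_\Lambda(X)$ corresponds to the closed set defined by all
homogeneous elements of positive degree in $Z(\Dsg(\Lambda))$ which
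act nilpotently on~$X$.  The space on the left and this closed subset
depend only on the triangulated category and the object~$X$.
\end{proof}

Finally, the singularity category of a selfinjective algebra is its
stable module category.  Theorem~\ref{thm:embedding} therefore applies
to stable equivalences which are not assumed to be of Morita type.

\begin{cor}
\label{cor:stable}
Let $k$ have positive characteristic, and let $\Lambda$ and~$\Sigma$
be selfinjective $k$-algebras with $\bar\Lambda$ and $\bar\Sigma$
separable.  If their stable module categories are triangle equivalent,
then $\Lambda$ satisfies \Fg\ exactly when $\Sigma$ does. \qed
\end{cor}

The algebras in Section~\ref{sec:examples} are not selfinjective, and
we do not know whether Corollary~\ref{cor:stable} holds in
characteristic zero.

\end{document}
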